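\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LQ}{\mathbb{L}Q}
\newcommand{\Ei}{\mathbb{E}_\infty}
\newcommand{\Hi}{\mathbb{H}_\infty}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\gl}{\mathrm{gl}_1}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

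\begin{document}

\title{Families of $\Ei$ orientations of Lubin--Tate spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Lubin--Tate spectrum of any height $h$, and let $X$ be any space. We prove that every $\Hi$ orientation $MU\to E^X$ refines to an $\Ei$ orientation, and that for $h\geq 3$ these $\Hi$ orientations are classified by the complex $K$-theory of $X$. Periodic orientations $MUP\to E^X$ refine after rescaling by a unit. Over an algebraically closed field, the rescaling can be omitted for all $X$ precisely when $h\leq 3$. The main input is a complete computation of the obstruction groups for $\Ei$ orientations of $E$.
\end{abstract}

\maketitle

\section{Introduction}

An $\Ei$ orientation has an underlying $\Hi$ orientation, which remembers only its compatibility with power operations. The latter can often be described algebraically, and one would like to know which of them refine. Balderrama \cite[Theorem 6.5.3]{Bal} proved that every $\Hi$ orientation $MUP\to E$ refines when $E$ is a Lubin--Tate spectrum of height $h\leq 2$. Here $MUP$ is the Thom spectrum over $\Z\times BU$. His argument rests on parity: the obstruction groups vanish above degree $h$, and evenness of $E$ puts the first obstruction in degree $3$.

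In this paper the height is arbitrary, and the orientation may vary over an arbitrary space $X$. That is, the target is the $\Ei$ ring $E^X$ of unreduced cochains on $X$. This ring is in general neither even nor Landweber exact, so parity does not suffice even at height $2$.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $E$ be a Lubin--Tate spectrum of height $h\geq1$ over a perfect field $\kappa$ of characteristic $p$, and let $X$ be any space.
\begin{enumerate}
\item Every $\Hi$ orientation $MU\to E^X$ refines to an $\Ei$ orientation.
\item Every $\Hi$ orientation $MUP\to E^X$ refines to an $\Ei$ orientation after its coordinate is multiplied by a unit of $E^0X$. No rescaling is needed if $h\leq 2$, or if $H_*(X;\Z)$ has no $p$-torsion.
\item If $\kappa$ is algebraically closed, then the rescaling can be omitted for all $X$ if and only if $h\leq 3$.
\end{enumerate}
\end{theorem*}

Balderrama's theorem is the case of (2) where $h\leq2$ and $X$ is a point. At heights $h\geq3$ the theorem comes from a classification which does not depend on the height. Write $\Lambda=1+x\kappa[[x]]$ for the group of big Witt vectors.

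\begin{theorem*}[Theorem \ref{thm:K}]
Suppose $h\geq3$. For every space $X$, the set of $\Hi$ orientations $MU\to E^X$ is a torsor under the complex $K$-theory group $K^0(X;\Lambda)$.
\end{theorem*}

\subsection{Preliminaries}

Fix $E$, $h$ and $\kappa$ as above, and let $\m\subset E_0$ be the maximal ideal. An \emph{algebra} is a $K(h)$-local $\Ei$ algebra over $E$, and \emph{complete} means derived $\m$-complete. An algebra $A$ is \emph{flat} if the iterated cofiber $A/\m$ has even homotopy. Equivalently, $A$ is the localization of a free $E$-module on even classes (cf.\ \cite[Proposition 8.4]{HS}). We then write $\ol A=\pi_0A/\m$.

Maps and suspensions of augmented algebras are taken in the category of augmented algebras. A basepoint of $X$ augments $E^X$, and then $\Omega E^X\simeq E^{\Sigma X}$. We write $\omega^t=\wt E^0S^{2t}$.

For a connective spectrum $b$, put $E[b]=L_{K(h)}(E\otimes\Sigma^\infty_+\Omega^\infty b)$. The functor $E[-]$ is left adjoint to $\gl$. It therefore preserves cofiber sequences and filtered colimits, and for pointed $X$ we have
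\[
\Map(E[b],E^X)\simeq\Map(b\otimes\Sigma^\infty X,\gl E).
\]
Abelian groups are identified with their Eilenberg--Mac Lane spectra. The Bott element $\beta$ gives a cofiber sequence $\Sigma^2ku=bu\to ku\to\Z$.

\subsection{Algebra}

Section \ref{sec:susp} gives two tools for computing obstruction groups. The first trades a power of $\omega$ in the coefficients for a double suspension of the algebra. The second computes cohomology with coefficients in $\omega$ in terms of Frobenius alone. In Section \ref{sec:groups} we apply these to Eilenberg--Mac Lane spaces, and then to $\Z\times BU$. The outcome, Theorem \ref{thm:groups}, lists all the obstruction groups for $\Ei$ orientations of $E$. Their computation at heights $h\geq3$ was posed as a problem by Senger \cite[\S1.3]{Sen}. We deduce the homotopy type of the space of orientations at these heights.

\subsection{Applications}

Section \ref{sec:families} passes from spheres to arbitrary spaces, by resolving a space by spaces with torsion-free homology. For $h\geq3$ the obstruction groups of the latter are, stably, $K$-theory groups. Landweber exactness of $K$-theory then controls the resolution.

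\section{Double suspension}\label{sec:susp}

This section recalls the obstruction theory and proves the two tools just described.

\subsection{Review}

The ring $\pi_0$ of an algebra is a ring over Rezk's monad $\T$ of power operations. Free $\T$-rings on even classes are polynomial, and their completions are $\pi_0$ of the free algebras \cite[\S6.3]{Bal}, \cite{Rez09,Str}. It follows that if $A$ is flat, then homotopy classes of $\Hi$ maps $A\to B$ over $E$ are the same as $\T$-ring maps $\pi_0A\to\pi_0B$. For a flat augmented algebra $A$ and a pointed space $X$, put
\[
\cH(A;X)=\Hom_{\T/E_0}(\pi_0A,E^0X).
\]
We abbreviate $\cH(E[b];X)$ to $\cH(b;X)$; this is an abelian group.

Square-zero augmented $\T$-rings $E_0\ltimes N$ correspond to modules $N$ over a ring $\Delta$. The reduced cohomology of a suspension is such a module. For complete $N$, the Quillen cohomology of $\pi_0A$ is
\[
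H^s(A;N)=\Ext^s_\Delta(\LQ(A),N),
\]
where $\LQ(A)$ denotes the completed derived indecomposables of $\pi_0A$ \cite[\S\S4.4, 6.4]{Bal}. Modulo $\m$, these are the derived indecomposables $\LQ(\ol A)$ of the augmented $\kappa$-algebra $\ol A$. One may compute $H^*(A;N)$ by applying $\Hom_{\T/E_0}(-,E_0\ltimes N)$ to any simplicial resolution of $\pi_0A$ by completed free $\T$-rings. One such resolution is $\pi_0P_\bullet$, where $P_\bullet\to A$ is the bar resolution of $A$ by free augmented algebras.

\begin{theorem}[{\cite[Lemma 6.4.2, Theorem 6.5.1]{Bal}}]\label{thm:obs}
Let $A$ be flat and augmented, with $\pi_0A\cong\pi_0E[b]$ as augmented $\T$-rings for some $b\in\{\Z,ku,bu\}$. Let $X$ be a pointed space.
\begin{enumerate}
\item $H^s(A;N)=0$ for $s>h$ and all complete $N$.
\item The obstructions to refining an element of $\cH(A;X)$ to a map of algebras lie in $H^{n+1}(A;\wt E^0\Sigma^nX)$ for $n\geq1$.
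\item There is a natural fringed spectral sequence
\[
H^s(A;\wt E^0\Sigma^nX)\Rightarrow\pi_{n-s}\Map(A,E^X),
\]
whose differentials raise $s$ by at least $2$. Its edge map takes a map of algebras to the induced map on $\pi_0$.
\end{enumerate}
\end{theorem}

Part (1) rests on Rezk's theorem that $\Delta$ is Koszul \cite{Rez17}. The groups in \cite{Bal} are formed at the map being refined. They do not depend on that map here, because the differentials of the Hopf algebra $\pi_0E[b]$ are extended from its indecomposables, compatibly with power operations.

We also need the cofreeness theorem of Burklund--Schlank--Yuan and Rezk.

\begin{theorem}[{\cite[Theorem 3.4]{BSY}, \cite{Rez26}}]\label{thm:cofree}
For every $\T$-ring $B$, reduction gives a bijection $\Hom_\T(B,E_0)\cong\Hom_{\kappa\text{-alg}}(B/\m,\kappa)$.
\end{theorem}

\subsection{The suspension isomorphism}

Call a flat augmented algebra $A$ \emph{regular} if $\LQ(\ol A)$ is concentrated in degree zero, and write $V(A)$ for this vector space. Examples are the free algebras on even classes, $E[\Z]$, $E[ku]$ and $E[bu]$. The following is the double bar spectral sequence argument; compare \cite{Str} for the free case.

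\begin{lemma}\label{lem:bar}
Let $A$ be regular.
\begin{enumerate}
\item $\Sigma^2A$ is flat. The bicommutative Hopf algebra $\ol{\Sigma^2A}$ has a natural exhaustive increasing filtration, whose associated graded is the divided power Hopf algebra $\Gamma^*V(A)$. In particular, $V(A)$ is its space of primitives.
\item If $V(A)=0$, then $\Sigma A\simeq E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite pointed simplicial set $S$, the tensor $S\wedge A$ is the realization of a simplicial algebra whose terms are tensor powers of $A$. This gives a spectral sequence
\[
\pi_*(S\wedge\ol A)\otimes_\kappa E_*/\m\Rightarrow\pi_*((S\wedge A)/\m),
\]
natural in $S$ and $A$. For connected $S$, Quillen's fundamental spectral sequence \cite{Qui} computes $\pi_*(S\wedge\ol A)$ from the derived symmetric powers of $\wt C_*(S)\otimes V(A)$. Taking $S=S^1$ proves (2).

For $S=S^2$, the $j$th derived symmetric power is $\Gamma^jV(A)$ in degree $2j$, so both spectral sequences collapse. Naturality for the pinch map identifies the coproduct on the associated graded. The primitives of $\Gamma^*V(A)$ are $V(A)$, and every element of filtration one in the augmentation ideal is primitive. This proves (1).
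\end{proof}

\begin{prop}\label{prop:susp}
Let $A$ be regular. There are natural isomorphisms
\[
\cH(\Sigma^2A;X)\cong\cH(A;\Sigma^2X),\qquad H^s(\Sigma^2A;\omega^t)\cong H^s(A;\omega^{t+1})\quad(t\geq1).
\]
The first is compatible with the adjunction $\Map(\Sigma^2A,E^X)\simeq\Map(A,E^{\Sigma^2X})$.
\end{prop}
\begin{proof}
Let $P_\bullet\to A$ be the bar resolution. By regularity, $V(P_\bullet)\to V(A)$ is a weak equivalence of simplicial vector spaces. It is therefore a homotopy equivalence, and remains one after applying $\Gamma^j$. By Lemma \ref{lem:bar}, $\ol{\Sigma^2P_\bullet}$ resolves $\ol{\Sigma^2A}$. By flatness and completeness, $\pi_0\Sigma^2P_\bullet$ resolves $\pi_0\Sigma^2A$, and its terms are completed free $\T$-rings. Freeness gives cosimplicial bijections
\[
\cH(\Sigma^2P_\bullet;X)\cong\pi_0\Map(\Sigma^2P_\bullet,E^X)\cong\pi_0\Map(P_\bullet,E^{\Sigma^2X})\cong\cH(P_\bullet;\Sigma^2X).
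\]
Taking equalizers gives the first isomorphism. Taking cohomology with $X=S^{2t}$ gives the second.
\end{proof}

In particular, restriction along $bu\to ku$ defines a Bott map in an exact sequence
\begin{equation}\label{eq:bott}
0\to\cH(\Z;X)\to\cH(ku;X)\xrightarrow{\ \beta\ }\cH(bu;X)\cong\cH(ku;\Sigma^2X).
\end{equation}

\subsection{Coefficients in \texorpdfstring{$\omega$}{omega}}

Let $\kappa[F]$ be the twisted polynomial ring with $Fa=a^pF$. It is a principal ideal domain on both sides. If $A$ is regular, then $V(A)$ is a $\kappa[F]$-module, with $F$ acting by the $p$th power on the primitives of $\ol{\Sigma^2A}$.

\begin{prop}\label{prop:omega}
Let $A$ be regular. Then $H^*(A;\omega)$ is the cohomology of a cochain complex $C$ of $p$-complete torsion-free groups with
\[
H^s(C/p)\cong\Ext^s_{\kappa[F]}(V(A),\kappa).
\]
Consequently $H^0(A;\omega)$ is torsion-free, and $H^s(A;\omega)=0$ in each of the following cases:
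\begin{enumerate}
\item $s\geq2$;
\item $s=1$ and $V(A)$ is free over $\kappa[F]$;
\item $V(A)$ is finite-dimensional and $F$ acts nilpotently.
\end{enumerate}
\end{prop}
\begin{proof}
First let $P$ be free on one even class. The Hopf algebra $\ol{\Sigma^2P}$ is graded by weight, connected, and of finite type. It is polynomial, so its primitives form a graded torsion-free $\kappa[F]$-module, which is thus free. Its graded dual is polynomial by Lemma \ref{lem:bar}, so Verschiebung is surjective on its Dieudonn\'e module \cite[V.1]{DG}.

Choose a $\kappa[F]$-basis of the primitives, and for each basis element a sequence of successive preimages under Verschiebung. These choices define a homomorphism from $\Spec\ol{\Sigma^2P}$ to a product of copies of the Witt group $\W$. On Dieudonn\'e modules it identifies the kernels of Verschiebung. As Verschiebung is surjective and locally nilpotent on both modules, it is an isomorphism. Taking tensor products extends this description to free algebras on any set of even classes.

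Now take $C^n=\cH(P_n;S^2)$, with $P_\bullet\to A$ the bar resolution. By adjunction and Theorem \ref{thm:cofree},
\[
C^n\cong\Hom_\T(\pi_0\Sigma^2P_n,E_0)\cong\Hom_{\kappa\text{-alg}}(\ol{\Sigma^2P_n},\kappa).
\]
Since $\W(\kappa)/p=\kappa$, restriction to primitives is a cosimplicial isomorphism
\[
C^\bullet/p\cong\Hom_{\kappa[F]}(V(P_\bullet),\kappa).
\]
As $V(P_\bullet)$ is a free resolution of $V(A)$, the formula follows.

The group $H^s(C)$ is derived $p$-complete and $H^s(C)/p$ embeds in $H^s(C/p)$. So it suffices to check that the $\Ext$ group vanishes. This is clear in cases (1) and (2). In case (3), $V(A)$ has a finite filtration with quotients $\kappa[F]/\kappa[F]F$, and the claim holds because $F$ is bijective on $\kappa$.
\end{proof}

\section{Obstruction groups}\label{sec:groups}

In this section we compute the cohomology of $E[\Z]$, and deduce that of $E[ku]$ by Bott periodicity.

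\subsection{Eilenberg--Mac Lane spaces}\label{ssec:em}

We use the computation of Ravenel--Wilson \cite{RW}, in the form given by Hopkins--Lurie \cite[\S\S2--3]{HLu}. For $m\geq1$, the algebra $E[\Sigma^m\Z/p^r]$ is flat of finite rank. Under the quotient maps $\Z/p^{r+1}\to\Z/p^r$, the group schemes $\Spec\pi_0E[\Sigma^m\Z/p^r]$ form a $p$-divisible group $\D_m$ of height $\binom hm$ and dimension $\binom{h-1}m$. It is formal for $m<h$, \'etale for $m=h$, and zero for $m>h$.

Put $B_m=E[\Sigma^m\Z/p^\infty]\simeq E[\Sigma^{m+1}\Z]$. This algebra is flat, and $\pi_0B_m$ is the completed ring of functions on the Tate module of $\D_m$.

\begin{lemma}\label{lem:em}
There are regular algebras $A_0=E[\Z],A_1,\ldots,A_{h-1}$ with $\dim V(A_m)=\binom{h-1}m$ and $\Sigma^2A_m\simeq B_{m+1}$. For $1\leq m<h$ they satisfy $H^s(B_m;N)\cong H^{s-1}(A_m;N)$.
\end{lemma}
\begin{proof}
The case $m=0$ is clear. For $1\leq m<h$ put $A_m=\lim_rE[\Sigma^m\Z/p^r]$. Then $\pi_0A_m$ is the ring of functions on the formal group $\D_m$, a power series ring in $\binom{h-1}m$ variables. So $A_m$ is regular.

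Apply the functor $b\mapsto\lim_rE[b/p^r]$ to the $m$-fold suspensions of the cofiber sequences $\Z\to p^{-j}\Z\to p^{-j}\Z/\Z$. We obtain compatible null sequences
\[
A_m\xrightarrow{[p^j]}A_m\to E[\Sigma^m\Z/p^j].
\]
They are cofiber sequences, since $[p^j]$ is finite flat on $\D_m$ with kernel $\D_m[p^j]$. Their colimit is a cofiber sequence $A_m\to A_m'\to B_m$. By flatness, it gives a cofiber sequence of complete simplicial $\T$-rings on $\pi_0$.

The ring $\ol{A_m'}$ is reduced, and its Frobenius is surjective because $[p]$ factors through Frobenius. It is therefore perfect, so $\LQ(A_m')=0$. Hence $\LQ(B_m)\simeq\LQ(A_m)[1]$, which gives the last claim. Lemma \ref{lem:bar}(2) gives $\Sigma A_m'\simeq E$. The cofiber sequence $\Sigma A_m'\to\Sigma B_m\to\Sigma^2A_m$ then shows that $\Sigma^2A_m\simeq\Sigma B_m\simeq B_{m+1}$.
\end{proof}

For $i=0,1$ define $T^i=H^i(A_{h-1};\omega)$.

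\begin{theorem}\label{thm:Z}
For $t\geq1$,
\[
H^s(E[\Z];\omega^t)\cong\begin{cases}T^0,&(s,t)=(h-1,h);\\T^1,&(s,t)=(h,h);\\0,&\text{otherwise.}\end{cases}
\]
The group $T^0$ is torsion-free. If $\kappa$ is algebraically closed, then $T^0\cong\Z_p$ and $T^1=0$.
\end{theorem}
\begin{proof}
For $t\geq2$, Proposition \ref{prop:susp} gives $H^s(A_m;\omega^t)\cong H^s(B_{m+1};\omega^{t-1})$. If $m+1<h$, this is $H^{s-1}(A_{m+1};\omega^{t-1})$ by Lemma \ref{lem:em}. If $m+1=h$, it vanishes, as $\ol{B_h}$ is ind-\'etale. Thus the group in question vanishes for $t>h$, and equals $H^{s-t+1}(A_{t-1};\omega)$ for $t\leq h$.

If $t<h$, the augmentation ideal of $\ol{B_t}$ consists of nilpotents. So $F$ is nilpotent on $V(A_{t-1})$, and Proposition \ref{prop:omega}(3) applies. If $t=h$, then $V(A_{h-1})$ is a line in the reduced ring $\ol{B_h}$, spanned by some $v$ with $Fv=av$ and $a\in\kappa^\times$. The two $\Ext$ groups of Proposition \ref{prop:omega} are the kernel and cokernel of $y\mapsto y^p-ay$ on $\kappa$. For algebraically closed $\kappa$ these are $\Z/p$ and $0$, which gives the last assertion.
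\end{proof}

\begin{rmk}
At heights $h\leq2$ this computation is in Rezk \cite{Rez13}. By Theorem \ref{thm:obs}(3), $T^0$ and $T^1$ are $\pi_{h+1}$ and $\pi_h$ of the space $\Map(\Z,\gl E)$ of strict units. For algebraically closed $\kappa$, that space was determined by Hopkins--Lurie and in \cite{BSY}. What we need is the cohomological degree in which these classes are detected.
\end{rmk}

\subsection{Complex bordism}

Write $H^{s,t}=H^s(E[ku];\omega^t)$. By Proposition \ref{prop:susp} we have $H^s(E[bu];\omega^t)\cong H^{s,t+1}$. So the following computes the obstruction groups for both $MUP$ and $MU$.

\begin{theorem}\label{thm:groups}
For $1\leq t\leq h$ we have $H^{0,t}\cong\Lambda$, and $H^{s,t}=0$ for $s>0$. For $t>h$ the groups are as follows.
\begin{enumerate}
\item If $h\geq3$, then $H^{0,t}\cong\Lambda$, $H^{h-2,t}\cong T^0$ and $H^{h-1,t}\cong T^1$.
\item If $h=2$, there is an exact sequence $0\to\Lambda\to H^{0,t}\to T^0\to0$, and $H^{1,t}\cong T^1$.
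\item If $h=1$, there is an exact sequence $0\to T^0\to\Lambda\to H^{0,t}\to T^1\to0$.
\end{enumerate}
All other groups vanish. For $h\geq3$, each Bott map $H^{0,t}\to H^{0,t+1}$ is an isomorphism.
\end{theorem}
\begin{proof}
The Hopf algebra $\ol{E[bu]}$ is $\kappa[b_1,b_2,\ldots]$ with its usual coproduct. Its primitives have as basis the Newton classes $s_n$, which satisfy $s_n^p=s_{pn}$. So $V(E[ku])$ is free over $\kappa[F]$, and Proposition \ref{prop:omega} gives $H^{s,1}=0$ for $s>0$. By Proposition \ref{prop:susp} and Theorem \ref{thm:cofree},
\[
H^{0,1}\cong\Hom_\T(\pi_0E[bu],E_0)\cong\Hom_{\kappa\text{-alg}}(\kappa[b_1,b_2,\ldots],\kappa)=\Lambda.
\]
The indecomposables of $E[bu]\to E[ku]\to E[\Z]$ form a short exact sequence. This gives a long exact sequence
\[
\cdots\to H^s(E[\Z];\omega^t)\to H^{s,t}\xrightarrow{\ \beta\ }H^{s,t+1}\to H^{s+1}(E[\Z];\omega^t)\to\cdots.
\]
By Theorem \ref{thm:Z}, $\beta$ is an isomorphism unless $t=h$. The sequence for $t=h$ gives (1)--(3).
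\end{proof}

The sequence in (3) is a form of Coleman's exact sequence for norm-coherent units \cite{Col}.

\subsection{The space of orientations}

Let $\G$ be the connective cover of the spectrum of maps $ku\to\gl E$. It is a $ku$-module. For an abelian group $G$, write $ku_G$ for $ku$ with coefficients in $G$.

\begin{theorem}\label{thm:space}
There is an $\Ei$ orientation $MUP\to E$, and $\pi_0\G\cong\kappa[[x]]^\times$. If $h\geq3$, there is a map of $ku$-modules
\[
ku_\Lambda\oplus\Sigma^{h+4}ku_{T^0}\oplus\Sigma^{h+3}ku_{T^1}\to\G
\]
which is the inclusion $\Lambda\subset\kappa[[x]]^\times$ on $\pi_0$, and an isomorphism on $\pi_n$ for $n>0$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:cofree}, a coordinate on the formal group over $\kappa$ lifts to an $\Hi$ orientation $MUP\to E$. Together with the Thom diagonal, it gives an isomorphism of augmented $\T$-rings $E_0^\wedge MUP\cong\pi_0E[ku]$. Theorem \ref{thm:groups} shows that $H^{s,t}=0$ for $s\geq t$. In particular the obstruction groups $H^{2t+1,t}$ vanish, and the orientation refines. The groups $H^{2t,t}$ vanish too, so
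\[
\pi_0\G\cong\Hom_\T(\pi_0E[ku],E_0)\cong\kappa[[x]]^\times.
\]

Let $h\geq3$, and consider the spectral sequence $H^{s,t}\Rightarrow\pi_{2t-s}\G$. By Theorem \ref{thm:groups}, the subgroup $\beta^t\Lambda\subset\pi_{2t}\G$ maps isomorphically to $H^{0,t}$. So the zero line survives. The other two lines are adjacent, so the spectral sequence collapses. Its first classes of positive filtration are $T^1\subset\pi_{h+3}\G$ and $T^0\subset\pi_{h+4}\G$.

Realize these two inclusions, and $\Lambda\subset\pi_0\G$, by maps from Moore spectra, and extend $ku$-linearly. The resulting map is an isomorphism on $\pi_n$ for $0<n\leq h+4$. By Theorem \ref{thm:Z}, the space $\Map(\Z,\gl E)$ is $(h+1)$-truncated. Hence $\beta\colon\pi_n\G\to\pi_{n+2}\G$ is an isomorphism for $n\geq h+3$, and the theorem follows.
\end{proof}

Fix an $\Ei$ orientation of $E$ from now on. Its Thom isomorphisms identify the algebras $L_{K(h)}(E\otimes MUP)$ and $L_{K(h)}(E\otimes MU)$ with $E[ku]$ and $E[bu]$. So the space of $\Ei$ orientations $MUP\to E$ is $\Omega^\infty\G$. Likewise, the sets of $\Hi$ orientations of $E^X$ by $MUP$ and $MU$ are $\cH(ku;X_+)$ and $\cH(bu;X_+)$.

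\section{Families of orientations}\label{sec:families}

We now replace spheres by arbitrary spaces.

\subsection{Low heights}

When the obstruction groups of spheres vanish above degree one, a dimension shift suffices. Call a space \emph{torsion-free} if its integral homology has no $p$-torsion.

\begin{lemma}\label{lem:tf}\hfill
\begin{enumerate}
\item Let $W$ be pointed, connected and torsion-free. Then the skeletal filtration of $\wt E^0W$ is complete, and each of its quotients is a product of copies of some $\Delta$-module $\omega^t$ with $t\geq1$.
\item Every pointed space $X$ admits a pointed map to a torsion-free space $W$ such that $\wt E^*W\to\wt E^*X$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $E_0$ is $p$-complete, $H^n(W;\omega^t)=\Hom(H_nW,\omega^t)$. This is a product of copies of $\omega^t$, since the $p$-completion of $H_nW$ is the $p$-completion of a free abelian group. The Atiyah--Hirzebruch differentials have finite order, so they vanish. The $\Delta$-module structures are induced from those on the cohomology of the wedges of spheres $W^{(2t)}/W^{(2t-1)}$.

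(2) Let $M$ be a product of copies of $E$ and $\Sigma E$, one for each element of $\wt E^0X$ and $\wt E^1X$, and put $W=\Omega^\infty M$. Only torsion-freeness needs proof. A class killed by $p$ in $H_*W$ comes from a class killed by $p$ in the homology of a finite complex $Z\to W$. The $MU$-module $M$ is Landweber exact, so $M^*Z=M^*\otimes_{MU^*}MU^*Z$. Hence $Z\to W$ factors through a finite product of spaces of the $\Omega$-spectrum of $MU$. These are torsion-free by Wilson's theorem \cite{Wil}, so the class is zero.
\end{proof}

\begin{prop}\label{prop:low}
Suppose that $h\leq2$, or that $h=3$ and $T^1=0$. Then for $b\in\{ku,bu\}$ and every pointed space $X$, every element of $\cH(b;X)$ refines to a map of algebras.
\end{prop}
\begin{proof}
By Theorem \ref{thm:obs}(2), it suffices to show that $H^s(E[b];\wt E^0\Sigma X)=0$ for all $s\geq2$ and all $X$. Theorem \ref{thm:groups} gives this vanishing for the coefficients $\omega^t$, and hence for their products.

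Suppose first that $X$ is torsion-free. The vanishing then holds for each quotient of $\wt E^0\Sigma X$ by a stage of the filtration in Lemma \ref{lem:tf}(1). The groups $H^1$ of these quotients form a tower of surjections, so the Milnor sequence gives the vanishing for $\wt E^0\Sigma X$ itself.

In general, choose $X\to W$ as in Lemma \ref{lem:tf}(2), with cofiber $X'$. The exact sequence
\[
0\to\wt E^0\Sigma X'\to\wt E^0\Sigma W\to\wt E^0\Sigma X\to0
\]
embeds $H^s(E[b];\wt E^0\Sigma X)$ in $H^{s+1}(E[b];\wt E^0\Sigma X')$ for $s\geq2$. We conclude by descending induction on $s$, starting from Theorem \ref{thm:obs}(1).
\end{proof}

\subsection{Complex \texorpdfstring{$K$}{K}-theory}

In this subsection $h\geq3$. The map $ku_\Lambda\to\G$ of Theorem \ref{thm:space} defines, for pointed $X$, a natural homomorphism
\[
\gamma_X\colon\wt K^0(X;\Lambda)=\wt{ku}{}_\Lambda^0X\to\wt\G^0X=\pi_0\Map(E[ku],E^X)\to\cH(ku;X).
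\]
It commutes with the Bott maps, and every element of its image refines to a map of algebras.

If $Y$ is a suspension, put $\cE^s(Y)=H^s(E[ku];\wt E^0Y)$, so that $\cE^0(Y)=\cH(ku;Y)$. Put $G_0=\Lambda$, $G_{h-2}=T^0$, $G_{h-1}=T^1$, and $G_s=0$ otherwise.

\begin{lemma}\label{lem:free}
Let $W$ be an $(h+4)$-connected finite pointed complex with free integral homology. For $n\geq h$ there are isomorphisms
\[
\cE^s(\Sigma^nW)\cong\wt K^0(\Sigma^nW)\otimes G_s,
\]
natural in $W$. For $s=0$ the isomorphism is given by $\gamma$.
\end{lemma}
\begin{proof}
Give $W$ a cell structure with zero cellular differential. We argue by induction on the number of cells, using cofiber sequences $W'\to W\to S^m$. These induce short exact sequences on $\wt E^*$ and $\wt K^*$, and so long exact sequences on $\cE^*$.

By Theorem \ref{thm:groups} and induction, $\cE^s(\Sigma^nW)=0$ for $n\geq1$ unless $s\in\{0,h-2,h-1\}$. In the same way, $\gamma_{\Sigma^nW}$ is an isomorphism for $n\geq1$. Indeed, the claim for $W'$ implies that $\cE^0(\Sigma^nW)\to\cE^0(\Sigma^nW')$ is surjective, and then the five lemma applies. In particular, the connecting maps out of $\cE^0$ vanish.

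It follows that the zero line survives in the spectral sequence for $\Map(E[ku],E^W)$, which therefore collapses. Put $Y=\Sigma^qW$ with $q\geq1$, and let $J$ be the kernel of $\wt\G^0Y\to\cE^0(Y)$. We have a natural exact sequence
\[
0\to\cE^{h-1}(\Sigma^{h-1}Y)\to J\to\cE^{h-2}(\Sigma^{h-2}Y)\to0.
\]
On the other hand, $J$ is a complement to $\wt K^0(Y;\Lambda)$ in $\wt\G^0Y$. So Theorem \ref{thm:space} and the connectivity of $Y$ give a natural isomorphism
\[
J\cong\bigl(\wt K^0(\Sigma^{h-2}Y)\otimes T^0\bigr)\oplus\bigl(\wt K^0(\Sigma^{h-1}Y)\otimes T^1\bigr).
\]
Composing, we obtain natural maps
\[
\wt K^0(\Sigma^{h-2}Y)\otimes T^0\to\cE^{h-2}(\Sigma^{h-2}Y),\qquad\cE^{h-1}(\Sigma^{h-1}Y)\to\wt K^0(\Sigma^{h-1}Y)\otimes T^1.
\]
When $W$ is a sphere, both are isomorphisms by parity. The connecting maps into $\cE^{h-2}$ vanish, so the induction used for $\gamma$ shows that the first map is always an isomorphism. It also shows that the connecting maps out of $\cE^{h-2}$ vanish. The five lemma now applies to the second map.
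\end{proof}

\begin{prop}\label{prop:stable}
If $X$ is a finite pointed complex, then $\gamma_{\Sigma^{2t}X}$ is an isomorphism for all sufficiently large $t$.
\end{prop}
\begin{proof}
The Spanier--Whitehead dual of a Conner--Smith resolution \cite{CS} is a finite sequence of stable maps $X\to W_0\to\cdots\to W_r$, where the $W_j$ are finite with free homology, such that
\[
0\to\wt{MU}{}^*W_r\to\cdots\to\wt{MU}{}^*W_0\to\wt{MU}{}^*X\to0
\]
is exact. By Landweber exactness, the same holds with $E$ or $K$ in place of $MU$. Replace the whole sequence by a large even suspension. We may then assume that it is the $h$-fold suspension of a sequence of maps of $(h+4)$-connected complexes, and must show that $\gamma_X$ is an isomorphism.

Now $\wt E^0W_\bullet$ is a finite resolution of the $\Delta$-module $\wt E^0X$. It gives a spectral sequence
\[
E_1^{-j,s}=\cE^s(W_j)\Rightarrow\cE^{s-j}(X).
\]
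Since $\wt K^0W_\bullet$ is a free resolution of the abelian group $\wt K^0X$, Lemma \ref{lem:free} gives
\[
E_2^{-j,s}\cong\Tor_j^\Z(\wt K^0X,G_s).
\]
The groups $G_0$ and $G_{h-2}$ are torsion-free. So the only possibly nonzero terms other than $E_2^{0,0}$ are $E_2^{0,h-2}$, $E_2^{-1,h-1}$ and $E_2^{0,h-1}$. These have total degree at least $h-2\geq1$. No differential leaves $E_2^{0,0}$, so the edge map $\wt K^0X\otimes\Lambda\to\cE^0(X)$ is an isomorphism. By naturality, this map is $\gamma_X$.
\end{proof}

\begin{theorem}\label{thm:K}
Suppose $h\geq3$. For every pointed space $X$, the map
\[
\beta\gamma_X\colon\wt K^0(X;\Lambda)\to\cH(bu;X)
\]
is an isomorphism. Consequently $\gamma_X$ gives a decomposition
\[
\cH(ku;X)\cong\wt K^0(X;\Lambda)\oplus\cH(\Z;X).
\]
\end{theorem}
\begin{proof}
We first show that $\cH(\Z;\Sigma^2Y)=0$ for every finite pointed complex $Y$. By Proposition \ref{prop:susp}, this group is $\cH(B_1;Y)$. Its elements are points of the Tate module of $\D_1$ with values in the finite $E_0$-algebra $R=E^0Y$. As $\D_1$ is formal, its group of points in each Artinian ring $R/\m^n$ is killed by a power of $p$. So the Tate module has no nonzero points in $R/\m^n$, and hence none in $R$.

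Now let $X$ be finite. By \eqref{eq:bott}, the iterated Bott map $\cH(bu;X)\to\cH(ku;\Sigma^{2t}X)$ is injective. Its composite with $\beta\gamma_X$ is the Bott periodicity isomorphism followed by $\gamma_{\Sigma^{2t}X}$. This is bijective for large $t$ by Proposition \ref{prop:stable}. Hence $\beta\gamma_X$ is bijective.

For general $X$, let $X_\alpha$ range over its finite pointed subcomplexes. Higher derived limits vanish on cofiltered systems of finitely generated modules over a complete Noetherian local ring \cite{Jen}. Thus $E^0X=\lim E^0X_\alpha$, and so $\cH(bu;X)=\lim\cH(bu;X_\alpha)$. The group $\Lambda$ is a product of copies of $\W(\kappa)$, so likewise $\wt K^0(X;\Lambda)=\lim\wt K^0(X_\alpha;\Lambda)$. This proves the first claim, and the second follows from \eqref{eq:bott}.
\end{proof}

\subsection{Units which do not refine}

An element of $\cH(\Z;X)$ is determined by the image of the generator of $\Z$, which is a unit $u\in E^0X$. It acts on a periodic orientation by multiplying the coordinate by $u$. From height $4$ on, this summand of $\cH(ku;X)$ can obstruct refinement.

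\begin{prop}\label{prop:example}
Suppose that $\kappa$ is algebraically closed and $h\geq4$. Let $X$ be the cofiber of the canonical map
\[
w\colon\Sigma^2K(\Z/p,h-2)\to K(\Z/p,h).
\]
Then $\cH(ku;X)\neq0$, but $\Map(E[ku],E^X)$ is contractible.
\end{prop}
\begin{proof}
Write $K_m=K(\Z/p,m)$. The \'etale $p$-divisible group $\D_h$ is constant, so there is an algebra map $E[\Sigma^h\Z/p]\to E$ which differs from the augmentation on $\pi_0$. It corresponds to a map $\Sigma^h\Z/p\to\gl E$ whose underlying unit $u\in E^0K_h$ is not $1$. The composite
\[
\Z\otimes\Sigma^\infty K_h\to\Sigma^h\Z/p\to\gl E
\]
exhibits $u$ as a nonzero element of $\cH(\Z;K_h)$.

Each $K_m$ has even $E$-cohomology, and $w$ factors through $\Sigma K_{h-1}$. So $w$ is zero on $\wt E^*$, and $E^0X\to E^0K_h$ is an isomorphism of $\T$-rings. Therefore $0\neq\cH(\Z;X)\subset\cH(ku;X)$.

Put $N=ku\otimes\Sigma^\infty X$. This is $h$-connected, as $w$ is an isomorphism on $H_h$. We have $N[1/p]=0$. We also have $N[1/\beta]=0$, since $K_m$ is $K$-acyclic for $m\geq2$ \cite{AH}. Hence $N$ is a filtered colimit of $ku$-modules finitely built from $ku/(p,\beta)=\Z/p$. Passing to $h$-connected covers writes $N$ as a filtered colimit of finite extensions of spectra $\Sigma^m\Z/p$ with $m>h$. For these $E[\Sigma^m\Z/p]\simeq E$, so $E[N]\simeq E$. Thus $\Map(E[ku],E^X)\simeq\Map(N,\gl E)$ is contractible.
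\end{proof}

\subsection{Highly structured orientations}

Before assembling the proof, we describe the earlier work. The $\Hi$ orientations of Lubin--Tate spectra were identified with norm-coherent coordinates by Ando \cite{And} and Ando--Hopkins--Strickland \cite{AHS}, and these coordinates were classified by Ando, Zhu \cite{Zhu} and Rezk \cite{Rez26}. Hopkins--Lawson \cite{HLa} built an obstruction theory for $\Ei$ orientations, recovering theorems of Walker and M\"ollers at height one. Senger \cite{Sen} showed that Balderrama's refinements are unique. He also proved that $\Hi$ orientations by $MU$ refine uniquely for all even Landweber exact targets of height at most $2$. Burklund--Schlank--Yuan \cite{BSY} proved that at every height some $\Ei$ orientation $MUP\to E$ exists when $\kappa$ is algebraically closed.

\begin{theorem}\label{thm:main}
Let $X$ be any space.
\begin{enumerate}
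\item Every $\Hi$ orientation $MU\to E^X$ refines to an $\Ei$ orientation.
\item Every $\Hi$ orientation $MUP\to E^X$ refines to an $\Ei$ orientation after its coordinate is multiplied by a unit of $E^0X$. No rescaling is needed if $h\leq2$, or if $H_*(X;\Z)$ has no $p$-torsion.
\item If $\kappa$ is algebraically closed, then the rescaling can be omitted for all $X$ if and only if $h\leq3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Through the Thom isomorphisms, the problem is to refine elements of $\cH(bu;X_+)$ and $\cH(ku;X_+)$. For $h\leq2$ they all refine, by Proposition \ref{prop:low}.

Let $h\geq3$. Every element in the image of $\gamma$ refines. So Theorem \ref{thm:K} gives (1). It also shows that an element of $\cH(ku;X_+)$ refines once its component in $\cH(\Z;X_+)$ is removed, which is the rescaling in (2).

Suppose in addition that $X$ is torsion-free. We may assume that $X$ is connected, and choose a basepoint. Then $\cH(ku;X_+)=\cH(ku;S^0)\oplus\cH(ku;X)$, and the first summand refines by Theorem \ref{thm:space}. By Lemma \ref{lem:tf}(1), a nonzero element of $\cH(\Z;X)$ would have a nonzero leading term in a product of copies of $H^0(E[\Z];\omega^t)$, for some $t\geq1$. That group vanishes by Theorem \ref{thm:Z}. So $\gamma_X$ is surjective, which completes (2).

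Finally, let $\kappa$ be algebraically closed. Then $T^1=0$, so Proposition \ref{prop:low} applies for $h\leq3$. For $h\geq4$, take $X$ and a nonzero element of $\cH(ku;X)$ from Proposition \ref{prop:example}. A refinement of the corresponding orientation would be trivial at the basepoint, by the computation of $\pi_0\G$. It would thus come from the contractible space $\Map(E[ku],E^X)$, which is impossible. This proves (3).
\end{proof}

\begin{rmk}
Refinements are unique when $X$ is a point, but not in general. For $h\geq3$, Theorem \ref{thm:space} shows that the refinements of a periodic orientation of $E^{S^{h+4}}$ form a torsor under $T^0$. When $h\geq3$ and $\kappa$ is not algebraically closed, we have not determined exactly when rescaling can be omitted for all $X$.
\end{rmk}

\end{document}
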